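\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\note}[1]{\smallskip\noindent\textit{#1.}\hspace{2mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{L^1_{loc}}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Beyond the Keller--Osserman condition]{Semilinear elliptic equations with locally integrable forcing term beyond the Keller--Osserman condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\Delta u+g(u)=f$ in an open set $\Om\subset\R^N$, where $g$ is nondecreasing and $f\in\loc(\Om)$ is arbitrary. We show that if $g$ is odd and convex on $(0,\infty)$, up to a uniformly continuous term, then a solution always exists, whatever the growth of $g$. In this class, Runge's approximation theorem holds for the equation if and only if $g$ fails the Keller--Osserman condition. For general nondecreasing $g$ we give a necessary and sufficient condition for unique solvability in $\R^N$, which answers a question of Marcus and V\'eron.
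\end{abstract}
\maketitle

\section{Introduction}

Let $\Om$ be an open subset of $\R^N$, $N\ge2$, and let $f\in\loc(\Om)$. We consider the equation
\begin{equation}\label{main}
-\Delta u+g(u)=f\quad\text{in }\Om,
\end{equation}
with no restriction on the sign of $f$ and $u$, or on their behavior at the boundary and at infinity. Our standing assumption is
\begin{equation}\label{basic}
g\in C(\R),\qquad g\text{ nondecreasing},\qquad g(0)=0.
\end{equation}
A \emph{solution} is a function $u$ such that $u,g(u)\in\loc(\Om)$ and \eqref{main} holds in distributions. We write $\tilde g(t)=-g(-t)$. A nondecreasing function $k\geq0$ on $[0,\infty)$ satisfies the \emph{Keller--Osserman condition} \cite{Ke,Os} if, for some $a>0$,
\begin{equation}\label{KO}
\int_a^\infty\Big(\int_0^tk(s)\,ds\Big)^{-1/2}dt<\infty .
\end{equation}

Brezis \cite{Br} discovered that, for $g(t)=|t|^{q-1}t$ with $q>1$, equation \eqref{main} has exactly one solution in $\R^N$ for every $f\in\loc(\R^N)$. The extension to odd functions which are convex on $(0,\infty)$ and satisfy \eqref{KO} goes back to Gallou\"et and Morel \cite{GM}, who also studied the range $q\le1$ under growth restrictions on $f$. Marcus and V\'eron \cite[Theorem 1.8]{MV} obtained existence whenever $g$ and $\tilde g$ satisfy \eqref{KO}, and raised the question of uniqueness for sign-changing $f$.

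The results for unrestricted $f$ all rest on a local a priori bound, and this bound is equivalent to \eqref{KO}. On the other hand, when $g$ is linear there is no such bound and yet \eqref{main} is solvable for every $f$. The reason is the Runge approximation theorem of Lax and Malgrange \cite{La,Ma}. We show that these two mechanisms meet with no gap between them. Assume that
\begin{equation}\label{H}
\begin{gathered}
g=g_0+g_1,\quad\text{where $g_0\in C(\R)$ is odd and convex on $(0,\infty)$,}\\
\text{and $g_1$ is uniformly continuous on $\R$.}
\end{gathered}
\end{equation}
This holds for every odd $g$ which satisfies \eqref{basic} and is convex or concave near $+\infty$. No growth condition is involved. Our main result is the following.

\begin{theorem}\label{t:exist}
Assume \eqref{basic} and \eqref{H}. Then \eqref{main} has a solution for every open set $\Om\subset\R^N$ and every $f\in\loc(\Om)$.
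\end{theorem}

When \eqref{KO} fails, existence is derived from a nonlinear Runge theorem. We call a compact set $K\subset\Om$ \emph{full} if no component of $\Om\setminus K$ is relatively compact in $\Om$.

\begin{theorem}\label{t:runge}
Assume \eqref{basic} and \eqref{H}, and let $\Om\ne\emptyset$. The following statements are equivalent.

\noindent(i) $g$ does not satisfy the Keller--Osserman condition.

\noindent(ii) Let $f\in\loc(\Om)$, let $K\subset\Om$ be full and let $u_0$ be a solution of \eqref{main} in a neighborhood of $K$. Then, for every $\varepsilon>0$, there is a solution $u$ in $\Om$ such that $|u-u_0|\le\varepsilon$ a.e.\ in a neighborhood of $K$.
\end{theorem}

\note{Remark} (a) For $g(t)=t\log^\beta(1+|t|)$, statement (ii) holds exactly when $\beta\le2$. The same is true for $g(t)=t\log^2(1+|t|)\,(\log\log(3+|t|))^\beta$, $\beta\ge0$.

(b) The closest earlier results that we know belong to control theory. Osses and Puel \cite{OP} proved approximate controllability of elliptic equations with globally Lipschitz nonlinearities. The method of Fern\'andez-Cara and Zuazua \cite{FZ}, devised for the heat equation, treats $g(u)/u$ as a bounded potential and stops at the growth $|t|\log^{3/2}|t|$; see also \cite{LB}. This exponent is tied to Meshkov's example, see \cite{DZZ}. For elliptic control problems in the plane, Ervedoza and Le Balc'h \cite{EL} went beyond it by two-dimensional methods, remaining below $|t|\log^2|t|$. Within the class \eqref{H}, Theorem \ref{t:runge} reaches the exact threshold in every dimension.

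\smallskip
Next we consider uniqueness, assuming only \eqref{basic}. Put
$$\gamma(s)=\inf_{t\in\R}\big(g(t+s)-g(t)\big),\qquad s\ge0 .$$

\begin{theorem}\label{t:uniq}
Assume \eqref{basic} and let $\Om=\R^N$. The following statements are equivalent.

\noindent(i) For every $f\in\loc(\R^N)$, \eqref{main} has exactly one solution.

\noindent(ii) For every $f\in C(\R^N)$, \eqref{main} has at most one solution of class $C^2$.

\noindent(iii) $\gamma$ satisfies the Keller--Osserman condition and, in addition, $g$ is strictly increasing if $N=2$, and $\gamma>0$ on $(0,\infty)$ if $N\ge3$.
\end{theorem}

\note{Remark} The sufficiency of (iii) is proved by the argument of \cite{Br}; the new point is its necessity. Open problem 2 of \cite{MV} asks whether (i) holds, for some $\alpha>0$, when $g(t)=(e^{|t|^\alpha}-1)\operatorname{sign}t$. Here $g'(t)\ge c|t|^{\alpha+1}$, so $\gamma(s)\ge c's^{\alpha+2}$. Thus (i) holds for \emph{every} $\alpha>0$.

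\smallskip
Combining these theorems we obtain a dichotomy.

\begin{corollary}\label{c:dich}
Let $g$ be continuous, odd, and positive and convex on $(0,\infty)$, and let $f\in\loc(\R^N)$. Then \eqref{main} has exactly one solution in $\R^N$ if $g$ satisfies \eqref{KO}, and infinitely many solutions otherwise.
\end{corollary}

Our last result shows that in general the solutions of Theorem \ref{t:exist} must change sign, even if $f\geq0$. It also shows that the theorem is false without some symmetry between $g$ and $\tilde g$.

\begin{theorem}\label{t:non}
Assume \eqref{basic} and suppose that $g$ does not satisfy \eqref{KO}. Then there is a nonnegative $f\in C^\infty(\R^N)$ such that \eqref{main} has no solution in $\R^N$ which is bounded below. If $\tilde g$ satisfies \eqref{KO}, then for this $f$ there is no solution at all.
\end{theorem}

\note{Open problem} Does Theorem \ref{t:exist} hold for every odd $g$ satisfying \eqref{basic}? Our proof uses the convexity of $g_0$.

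\smallskip
The idea of the proof of Theorem \ref{t:runge} is as follows. If $|u|\lesssim e^\phi$, then the difference between $g(u)$ and the \emph{linear} term $g_0'(e^\phi)u$ is typically much smaller than $g(e^\phi)$. The potential $g_0'(e^\phi)$ depends only on the weight $\phi$, so it can be placed in the principal part of a Carleman estimate with that weight. It is known that regular potentials can be treated in this way; see e.g.\ \cite{Ba}. What is required is $|\nabla\phi|^2\gg g_0'(e^\phi)$, and such a weight can extend over an arbitrary distance precisely when \eqref{KO} fails. To deal with an arbitrary convex $g_0$, we add convexity to $\phi$ where $g_0'$ varies quickly and localize the estimate at the corresponding scale. This is in the spirit of Koch and Tataru \cite{KT}. The construction occupies Sections \ref{s:lin}--\ref{s:approx}.

\section{Existence under the Keller--Osserman condition}\label{s:KO}

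We recall three standard facts.

\note{(K)} If $v,\Delta v\in\loc$ then $\Delta v_+\ge1_{\{v>0\}}\Delta v$ (Kato's inequality \cite{Ka}). Hence two solutions of \eqref{main} satisfy
\begin{equation}\label{kato}
\Delta|u_1-u_2|\ge|g(u_1)-g(u_2)|\geq0 .
\end{equation}

\note{(D)} Let $D$ be a bounded open set with smooth boundary, $f\in L^1(D)$ and $\varphi\in L^1(\partial D)$. Then \eqref{main} has a unique weak solution in $D$ with boundary value $\varphi$. It is bounded if the data are bounded, and
$$\|u-u'\|_{L^1(D)}\le C_D\big(\|f-f'\|_{L^1(D)}+\|\varphi-\varphi'\|_{L^1(\partial D)}\big)$$
for the solutions $u,u'$ with data $(f,\varphi)$, $(f',\varphi')$. A solution in a neighborhood of $\bar D$ has an $L^1$ trace on $\partial D$ and is the weak solution with this trace. See \cite{BS} and \cite[Chapter 2]{MVb}.

\note{(B)} Let $k\ge0$ be continuous and nondecreasing and satisfy \eqref{KO}. If $k(a)>0$, there is a radial solution $V_a\ge a$ of $\Delta V=k(V)$, with $V_a(0)=a$, which blows up on the boundary of a ball $B_{\rho(a)}$. Moreover $\rho(a)\to0$ as $a\to\infty$. See \cite{Ke,Os}.

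\begin{lemma}\label{l:KO}
Let $k$ be as in (B). Suppose that $v,\Delta v\in\loc(\Om)$ and $\Delta v\ge k(v)$ a.e.\ on $\{v>0\}$. Then, on each compact subset of $\Om$, $v$ is bounded above by a constant independent of $v$. If $\Om=\R^N$ and $k(a)>0$ then $v\le a$.
\end{lemma}

\begin{proof}
By (K), $v_+$ is subharmonic, hence locally bounded. If $B_{\rho(a)}(x)\Subset\Om$, then $(v-V_a(\cdot-x))_+$ is subharmonic and compactly supported in this ball, so it vanishes. Both assertions follow.
\end{proof}

The next result is stated in \cite{MV} for $\Om=\R^N$. We include a proof for general $\Om$.

\begin{proposition}\label{p:KO}
If $g$ and $\tilde g$ satisfy \eqref{KO}, then \eqref{main} has a solution for every $\Om$ and every $f\in\loc(\Om)$.
\end{proposition}

\begin{proof}
Exhaust $\Om$ by smooth open sets $\Om_n\Subset\Om$, and let $u_n$ be the solution in $\Om_n$ with zero boundary value. Let $B\Subset\Om$ be a ball, $z\ge0$ the Green potential of $|f|$ in $B$, and $0\le\zeta\in C_c^\infty(B)$. For large $n$, Lemma \ref{l:KO} applies in $B$ to $u_n-z$ and to $-u_n-z$. Thus $|u_n|\le z+C$ on the support of $\zeta$. By (K), applied to $\pm u_n-j$ with $j\geq0$,
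$$\int_{\{|u_n|>j\}}|g(u_n)|\zeta\le\int_{\{z+C>j\}}\big(|f|\zeta+(z+C)|\Delta\zeta|\big).$$
The right side tends to $0$ as $j\to\infty$. Hence $\{g(u_n)\}$ is locally equi-integrable and $\{u_n\}$ is relatively compact in $\loc(\Om)$. By Vitali's theorem, the limit of a subsequence is a solution.
\end{proof}

\section{A linear problem with convex weights}\label{s:lin}

Let $\mu$ and $Q$ be functions on an interval $I$, such that $\mu$ is $C^1$, $\mu>0$, $\mu'>0$, and $\mu',Q$ are locally Lipschitz. Put
$$h=(\mu\mu')^{-1/2},\qquad \ell=\mu h,\qquad \Lambda=\mu/h=\mu^2/\ell .$$
For $0<\delta<1$, we say that $(\mu,Q)$ is \emph{$\delta$-admissible} if
\begin{equation}\label{adm}
\ell\ge\frac1\delta,\quad \mu'\ge\frac1\delta,\quad \mu|h'|\le\delta,\quad 0\le Q\le\delta\mu^2,\quad |Q'|\le\delta h^{-2}.
\end{equation}

Fix $\psi\in C_c^\infty(\R^N)$ and a bounded open set $W$ such that $\nabla\psi\ne0$ on $\bar W$. In this section $c$ and $C$ are positive constants depending only on $N,\psi,W$. Let $I$ be compact and let $\Theta:J\to I$ be a solution of $\Theta'=\mu(\Theta)$ mapping an interval $J$ onto $I$. Put
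$$W_J=W\cap\psi^{-1}(\operatorname{int}J),\qquad \phi=\Theta(\psi).$$
We regard $\mu,h,\ell,\Lambda,Q$ as functions on $W_J$ by composing them with $\phi$. Since $\Theta''=h^{-2}$,
\begin{equation}\label{Dphi}
\nabla\phi=\mu\nabla\psi,\qquad D^2\phi=h^{-2}\nabla\psi\otimes\nabla\psi+\mu D^2\psi .
\end{equation}
By \eqref{adm},
\begin{equation}\label{small}
\begin{gathered}
\mu\le\delta h^{-2},\qquad h^{-1}\le\delta\mu,\qquad h\le\delta^2,\qquad|\nabla h|\le C\delta,\\
|\nabla Q|\le C\delta\mu h^{-2},\qquad |\nabla h^{-2}|+|\nabla\Delta\phi|\le C\delta h^{-3}\le C\delta\Lambda h^{-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lin}
There are $\delta_0>0$ and $C_0\ge1$, depending only on $N,\psi,W$, with the following property. If $(\mu,Q)$ is $\delta$-admissible and $\delta\le\delta_0$, there is an equivalent norm $\|\cdot\|_*$ on $L^2(W_J)$, monotone in the absolute value and with $\|1\|_*\le1$, such that:

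\noindent(a) For every $H\in L^2(W_J)$ there is $v\in L^2(W_J)$ satisfying
$$-\Delta v+Qv=\Lambda e^\phi H\quad\text{in }W_J,\qquad\|e^{-\phi}v\|_*\le C_0\|H\|_* .$$

\noindent(b) If $\|e^{-\phi}v\|_*\le1$ and $|-\Delta v+Qv|\le\Lambda\ell^Ne^\phi$ in $W_J$, then
$$|v|+|\nabla v|/\mu\le\ell^Ne^\phi$$
at every $x\in W_J$ with $\dist(x,\partial W)\ge1/\mu(x)$ and $\dist(\phi(x),\partial I)\ge C_0$.
\end{lemma}

\begin{proof}
\textit{Step 1: a Carleman estimate.} Let $z\in C_c^2(W_J)$ and let $\|\cdot\|$ be the $L^2$ norm. Write $T=e^\phi(-\Delta+Q)e^{-\phi}=T_1+T_2$, where
$$T_1z=-\Delta z-\Gamma z,\qquad \Gamma=|\nabla\phi|^2-Q,\qquad T_2z=2\nabla\phi\cdot\nabla z+(\Delta\phi)z .$$
Integration by parts gives
$$\int T_1z\,T_2z=\int\Big(2D^2\phi(\nabla z,\nabla z)+z\,\nabla\Delta\phi\cdot\nabla z+(\nabla\Gamma\cdot\nabla\phi)z^2\Big).$$
By \eqref{Dphi} and \eqref{small}, $D^2\phi\ge-C\delta h^{-2}\mathrm{Id}$ and
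$$\nabla\Gamma\cdot\nabla\phi=2D^2\phi(\nabla\phi,\nabla\phi)-\nabla Q\cdot\nabla\phi\ge(2|\nabla\psi|^4-C\delta)\Lambda^2 .$$
Hence, for small $\delta$,
$$\int T_1z\,T_2z\ge c\|\Lambda z\|^2-C\delta\|h^{-1}\nabla z\|^2 .$$
Multiplying $T_1z$ by $h^{-2}z$ and integrating, we also obtain
$$\|h^{-1}\nabla z\|^2\le C\big(\|T_1z\|^2+\|\Lambda z\|^2\big),$$
because $\Gamma h^{-2}\le C\Lambda^2$ and $h^{-2}\le\Lambda$. As $\|Tz\|^2\ge\|T_1z\|^2+2\int T_1z\,T_2z$, it follows that, for small $\delta$,
\begin{equation}\label{carl}
\|\Lambda z\|+\|h^{-1}\nabla z\|\le C\|Tz\| .
\end{equation}

\textit{Step 2: localization.} Extend $h$ to $\R^N$ by replacing $\psi$ with its projection onto $J$, and put $\varrho=\delta^{-1/2}h$. This function is bounded above and away from zero, and its Lipschitz constant is at most $C\delta^{1/2}\le1/10$. Choose a maximal family of disjoint balls $B(y_j,\varrho(y_j)/10)$ and put $B_j=B(y_j,\varrho(y_j))$. The balls $\frac12B_j$ cover $\R^N$. Each $B_j$ meets at most $C$ balls $B_i$, and these have comparable radii; we write $i\sim j$ in this case. There is a partition of unity $\chi_j\in C_c^\infty(B_j)$ with $|\nabla\chi_j|\le C/\varrho$ and $|D^2\chi_j|\le C/\varrho^2$. Extending functions by zero outside $W_J$, define
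$$\|H\|_*=\sup_j|B_j|^{-1/2}\|H\|_{L^2(B_j)},\qquad \|\xi\|_{**}=\sum_j|B_j|^{1/2}\|\xi\|_{L^2(B_j)} .$$
Only finitely many $B_j$ meet $W$, so both norms are equivalent to that of $L^2(W_J)$.

We have $|T(\chi_jz)-\chi_jTz|\le C\delta^{1/2}(\Lambda|z|+h^{-1}|\nabla z|)1_{B_j}$, and $z=\sum_{i\sim j}\chi_iz$ on $B_j$. Put
$$a_j=|B_j|^{1/2}\big(\|\Lambda\chi_jz\|+\|h^{-1}\nabla(\chi_jz)\|\big).$$
Applying \eqref{carl} to $\chi_jz$ we get
$$a_j\le C|B_j|^{1/2}\|Tz\|_{L^2(B_j)}+C\delta^{1/2}\sum_{i\sim j}a_i .$$
Thus $\sum a_j\le C\|Tz\|_{**}$ for small $\delta$. Consequently
$$\Big|\int\Lambda Hz\Big|\le\|H\|_*\sum_ja_j\le C\|H\|_*\|Tz\|_{**}.$$
By the Hahn--Banach theorem there is $y\in L^2(W_J)$ such that $\int y\,Tz=\int\Lambda Hz$ for all $z\in C_c^2(W_J)$, and $|\int y\xi|\le C\|H\|_*\|\xi\|_{**}$ for all $\xi\in L^2(W_J)$. The choice $\xi=y1_{B_j}$ gives $\|y\|_*\le C\|H\|_*$. Taking $z=e^\phi p$ with $p\in C_c^\infty(W_J)$, we see that $v=e^\phi y$ satisfies (a).

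\textit{Step 3: proof of (b).} Let $B=B(x,1/\mu(x))\subset W$. On $B$, $\psi$ varies by at most $C/\mu(x)$. As functions of $\psi\in J$, both $1/\mu$ and $h$ are $\delta$-Lipschitz, since $(1/\Theta')'=-\ell^{-2}$. Hence, if $C_0$ is large and $\delta$ is small, $B\subset W_J$, $\phi$ varies by at most $C$ on $B$, and $\mu,h$ vary by at most a factor $2$. Further, $B\subset B_j$ for some $j$, and
$$|B_j|/|B|\le C(\delta^{-1/2}\ell(x))^N\le C\ell(x)^{3N/2}.$$
Rescale $B$ to the unit ball and apply the interior $C^1$ estimate. Since $Q/\mu^2\le1$ and $\Lambda/\mu^2=1/\ell$, we obtain at the point $x$
$$|v|+|\nabla v|/\mu\le C(\ell^{3N/4}+\ell^{N-1})e^\phi .$$
This proves (b), because $\ell\ge1/\delta$.
\end{proof}

\section{Choice of the weight}

We now adapt an admissible pair to an arbitrary nondecreasing function.

\begin{lemma}\label{l:weight}
For every $\delta\in(0,1)$ there are $C_\delta$ and $\sigma_\delta$ with the following property. Let $\sigma\ge\sigma_\delta$ and let $m:\R\to[0,\sigma^3]$ be nondecreasing and vanish on $(-\infty,0]$. Then there is a $\delta$-admissible pair $(\mu,Q)$ on $[-\sigma,\infty)$ such that
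\begin{gather}
|m(t)^2-Q(s)|\le\delta\Lambda(s)\quad\text{whenever }|t-s|\le\ell(s),\label{osc}\\
\sigma\le\mu(s)\le C_\delta\big(s+2\sigma+m(s+\sqrt\sigma)\big).\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Here $c$ and $C$ are absolute constants, and $R,L\ge1$ are large numbers to be chosen. Let $\lambda=R^2/16$ and $\sigma\ge\lambda$. Put
$$\bar m(s)=\int_0^\infty e^{-t}m(s+\lambda t)\,dt,\qquad M(s)=\bar m(s)+s+2\sigma\quad(s\ge-\sigma).$$
Then $\bar m\ge m$ and $\bar m'=(\bar m-m)/\lambda$, so that $1\le M'\le M/\lambda$.

Divide $[-\sigma,\infty)$ into consecutive intervals $I_j=[s_j,s_{j+1}]$ by the rule
$$d_j\nu_j=R^2,\qquad\text{where}\quad d_j=s_{j+1}-s_j,\quad \nu_j=\log\frac{M(s_{j+1})}{M(s_j)} .$$
Since $\nu_j\le d_j/\lambda$, we have $d_j\ge R^2/4$ and $\nu_j\le4$. Let $M_1$ agree with $M$ at the points $s_j$, with $\log M_1$ affine on each $I_j$. Then $e^{-4}\le M_1/M\le e^4$ and $M_1\ge\sigma$. The function
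$$r(s)=\inf_j\big(d_j+\dist(s,I_j)\big)$$
is $1$-Lipschitz, and on $I_j$
\begin{equation}\label{r}
R^2/4\le r\le d_j,\qquad M_1'/M_1=R^2/d_j^2\le R^2/r^2 .
\end{equation}
Define $\mu>0$ and $Q$ by
\begin{gather*}
\mu(s)^2=L^2\Big(M_1(-\sigma)^2+2R^2\int_{-\sigma}^sM_1^2r^{-2}\,dt\Big),\\
Q(s)=\frac4{r(s)}\int_s^{s+r(s)/4}m^2\,dt .
\end{gather*}

\textit{Estimates for $\mu$.} We claim that
\begin{equation}\label{muM}
LM_1\le\mu\le CLM_1 .
\end{equation}
The lower bound follows from \eqref{r}. Let $Y$ be a compact interval on which $\log M_1$ increases by at most $1$. The intervals $I_j$ which meet $Y$ satisfy $\sum\nu_j\le9$, and
$$\int_\R\big(d_j+\dist(t,I_j)\big)^{-2}dt=3/d_j=3\nu_j/R^2 .$$
For the other intervals, $d_j+\dist(t,I_j)\ge R^2/4+\dist(t,\partial Y)$ when $t\in Y$. Therefore $R^2\int_Yr^{-2}\le35$. Summing over the intervals $Y=\{e^{-i-1}M_1(s)\le M_1\le e^{-i}M_1(s)\}$, $i\ge0$, gives the upper bound in \eqref{muM}.

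By definition, $h=r/(LRM_1)$. Hence \eqref{r} and \eqref{muM} imply
\begin{equation}\label{ell}
\frac R4\le\frac rR\le\ell\le\frac{Cr}R,\qquad \mu|h'|\le\frac CR\Big(1+\frac{rM_1'}{M_1}\Big)\le\frac CR .
\end{equation}
On $I_j$ we have $\mu'=h^{-2}/\mu\ge cLM_1R^2/d_j^2=cLM_1\nu_j/d_j$. Since $M'\ge1$, $\nu_j\ge d_j/M(s_{j+1})$. Thus $\mu'\ge cL$.

\textit{Estimates for $Q$.} Fix $s$, write $r=r(s)$ and $M_1=M_1(s)$, and put $Y=[s-r/2,s+r/2]\cap[-\sigma,\infty)$. If $I_j$ meets $Y$ then $d_j\ge r/2$. So there are at most four such intervals, and each has $\nu_j\le2R^2/r\le8$. It follows that
$$\sup_YM\le CM_1,\qquad \sup_YM-\inf_YM\le CM_1R^2/r .$$
For $\alpha\le\beta$, the definition of $\bar m$ gives
$$\bar m(\beta)-\bar m(\alpha-\lambda)\ge(1-e^{-1})\big(m(\beta)-m(\alpha)\big).$$
If $s+r/4>0$, take $\beta=s+r/4$ and $\alpha=\max(s-r/4,0)$. Then $\beta$ and $\alpha-\lambda$ belong to $Y$, because $\lambda\le\min(r/4,\sigma)$. We conclude that $m(s+r/4)\le CM_1$ and
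$$\omega:=m(s+r/4)^2-m(s-r/4)^2\le CM_1^2R^2/r .$$
If $s+r/4\le0$ these inequalities are trivial. Differentiating the definition of $Q$ gives $|Q'|\le C\omega/r$ a.e. Since $\Lambda\ge L^2RM_1^2/r$, we obtain
$$Q\le CL^{-2}\mu^2,\qquad |Q'|\le CL^{-2}h^{-2},\qquad\omega\le CRL^{-2}\Lambda .$$

Choose $R$ so large that \eqref{ell} yields $1/\delta\le\ell\le r/4$ and $\mu|h'|\le\delta$. Then choose $L$ large. This gives \eqref{adm} and \eqref{osc}. Finally, for large $\sigma$, \eqref{size} follows from \eqref{muM} and the bound $\bar m(s)\le m(s+\sqrt\sigma)+\sigma^3e^{-\sqrt\sigma/\lambda}$.
\end{proof}

\section{Approximate solutions}\label{s:approx}

In \eqref{H} we may assume that $g_0=0$ on $[-1,1]$. Indeed, we can replace $g_0$ by the odd function which vanishes on $[0,1]$ and equals $g_0(t)-g_0(1)-g_0'(1)(t-1)$ for $t\ge1$; the difference is uniformly continuous. Here and below $g_0'$ is the left derivative. Put
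$$m(s)=g_0'(e^s)^{1/2}.$$
This function is nondecreasing and left continuous, and it vanishes on $(-\infty,0]$. The relevant condition is
\begin{equation}\label{div}
\int_1^\infty\frac{ds}{s+m(s)}=\infty .
\end{equation}

\begin{lemma}\label{l:alt}
Assume \eqref{basic} and \eqref{H}. If \eqref{div} fails, then $g$ and $\tilde g$ satisfy \eqref{KO}.
\end{lemma}

\begin{proof}
The integrand is monotone and integrable, so $s/(s+m(s))\to0$. Hence $m\to\infty$ and $\int^\infty ds/m<\infty$. We have $g_0(t)\ge\frac t2m(\log t-1)^2$ for $t>0$, and $|g_1(t)|\le C(1+|t|)$. Thus, for large $t$, both $\int_0^tg$ and $\int_0^t\tilde g$ are at least $ct^2m(\log t-2)^2$. This implies \eqref{KO}.
\end{proof}

In the rest of this section $g=g_0+g_1$, where $g_0$ is as above and $g_1$ is \emph{Lipschitz}; \eqref{basic} is not needed. We fix $\psi\in C_c^\infty(\R^N)$ and a bounded open set $D$ such that
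$$\nabla\psi\ne0\quad\text{on }\bar D\cap\{\psi\ge1\}.$$
Let $X$ be the space of functions $v\in L^\infty(D)$ such that $\Delta v\in L^\infty(D)$ and $v=0$ on $\{\psi<2\}$. Put
$$\cE(w,v)=-\Delta v+g(w+v)-g(w).$$

\begin{proposition}\label{p:approx}
Assume \eqref{div}. Let $w,F\in L^\infty(D)$, with $F=0$ on $\{\psi<3\}$. Then for every $\varepsilon>0$ there is $v\in X$ such that $|\cE(w,v)-F|\le\varepsilon$ a.e.\ in $D$.
\end{proposition}

The proof consists in pushing the support of $F$ across the level sets of $\psi$. One step is provided by the next lemma.

\begin{lemma}\label{l:step}
There are $c_*>0$ and $\sigma_*$, depending only on $g_0,g_1,\psi,D$, with the following property. Let $\sigma\ge\sigma_*$, $b\in[\sigma,\sigma^2]$, $m(b)\le\sigma^3$ and $\tau\ge3$. Let $w,F\in L^\infty(D)$ and $A=\|w\|_\infty$, and assume that
\begin{equation}\label{data}
A\le e^{\sqrt\sigma},\quad g_0'(2A+1)\le\sigma,\quad |F|\le e^{\sqrt\sigma},\quad F=0\ \text{ on }\{\psi<\tau\}.
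\end{equation}
Then there is $v\in X$ such that $|v|+|\Delta v|\le e^{b-2}$ in $D$ and
$$|\cE(w,v)-F|\le\frac1\sigma\quad\text{a.e.\ in }D\cap\Big\{\psi<\tau+c_*\int_\sigma^b\frac{ds}{s+m(s)}\Big\}.$$
\end{lemma}

\begin{proof}
\textit{Step 1: the setting.} Choose a bounded open set $W\supset\bar D\cap\{\psi\ge1\}$ such that $\nabla\psi\neq0$ on $\bar W$. Let $\delta_0,C_0$ be as in Lemma \ref{l:lin}. Fix $\delta\le\min(\delta_0,1/(4C_0))$ so small that $2t^N\le e^t$ for $t\ge1/\delta$. Below, $\sigma$ is large in terms of these data.

Apply Lemma \ref{l:weight} to $m_b(s)=m(\min(s,b))$, and restrict $(\mu,Q)$ to $I=[-2\sqrt\sigma,b]$. Determine $\Theta:J\to I$ by $\Theta(\tau)=\sqrt\sigma$. Since $\mu\ge\sigma$, we have $J\subset[2,\infty)$. By \eqref{size} and \eqref{small},
\begin{equation}\label{poly}
\ell\le\mu\le\sigma^4,\qquad \sigma^{3/2}\le\mu^{3/2}(\mu')^{1/2}=\Lambda\le\mu^2 .
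\end{equation}
Put
$$Z=\{x\in D\cap W_J:\ -\sqrt\sigma-1<\phi(x)<b-\sqrt\sigma+1\}.$$
Then $\bar Z$ is a compact subset of $W_J$, and Lemma \ref{l:lin}(b) applies at every point of $Z$. The set
$$\mathcal C=\{v\in L^2(W_J):\ \|e^{-\phi}v\|_*\le1,\ \ |-\Delta v+Qv|\le\Lambda\ell^Ne^\phi\}$$
is nonempty, convex and weakly compact. Every $v\in\mathcal C$ satisfies
\begin{equation}\label{point}
|v|+|\nabla v|/\mu\le\ell^Ne^\phi\quad\text{in }Z .
\end{equation}
In particular, by \eqref{poly}, $|w|+|v|\le e^b$ in $Z$.

\textit{Step 2: the nonlinear term.} For $v\in\mathcal C$ put
$$\mathcal N(v)=F+Qv-g(w+v)+g(w)\ \text{ in }Z,\qquad\mathcal N(v)=0\ \text{ in }W_J\setminus Z.$$
We claim that
\begin{equation}\label{key}
|\mathcal N(v)|\le2\delta\Lambda\,(e^\phi+|v|).
\end{equation}
Fix a point of $Z$ and let $s$ be the value of $\phi$ there. Then
$$g_0(w+v)-g_0(w)-Qv=\int_w^{w+v}\big(m_b(\log|t|)^2-Q\big)\,dt .$$
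We distinguish three ranges of $t$, using \eqref{osc} in each.
\begin{itemize}
\item If $e^{s-\ell}\le|t|\le e^{s+\ell}$, the integrand is at most $\delta\Lambda$ in absolute value.
\item If $|t|<e^{s-\ell}$, it lies between $-Q$ and $\delta\Lambda$. The integral of $Q$ over this range is at most $2e^{s-\ell}\delta\ell\Lambda\le\delta\Lambda e^s$.
\item If $|t|>e^{s+\ell}$, then $|v|\le\ell^Ne^s\le|t|/2$, so $|t|\le2A$. By \eqref{data} the integrand lies between $-\delta\Lambda$ and $\sigma$.
\end{itemize}
Hence the integral is at most $(\delta\Lambda+\sigma)|v|+\delta\Lambda e^s$ in absolute value. Next, $|F|\le e^s$, because $F=0$ where $s<\sqrt\sigma$. Finally $\sigma+1+\operatorname{Lip}(g_1)\le\delta\Lambda$ by \eqref{poly}. This proves \eqref{key}.

\textit{Step 3: a fixed point.} By \eqref{key} and \eqref{point}, $H=\mathcal N(v)/(\Lambda e^\phi)$ satisfies $\|H\|_*\le4\delta\le1/C_0$ and $|H|\le\ell^N$. By Lemma \ref{l:lin}(a), the convex set
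$$\mathcal T(v)=\{v'\in\mathcal C:\ -\Delta v'+Qv'=\mathcal N(v)\}$$
is nonempty. The weak topology of $\mathcal C$ is metrizable. By interior elliptic estimates, a weakly convergent sequence in $\mathcal C$ converges uniformly on $\bar Z$. Therefore $\mathcal T$ has closed graph. By the Kakutani--Fan theorem \cite{Fa}, there is $v\in\mathcal C$ with $v\in\mathcal T(v)$. Thus $\cE(w,v)=F$ in $Z$.

\textit{Step 4: cutting off.} Choose $\chi\in C_c^\infty(-\sqrt\sigma-1,b-\sqrt\sigma+1)$, equal to $1$ on $[-\sqrt\sigma,b-\sqrt\sigma]$, with $C^2$ norm bounded by an absolute constant. Put $\hat v=\chi(\phi)v$ in $Z$ and $\hat v=0$ in $D\setminus Z$. By \eqref{Dphi}, \eqref{poly}, \eqref{point} and the definition of $\mathcal C$, we have $\hat v\in X$ and
$$|\hat v|+|\Delta\hat v|\le\sigma^{4N+9}e^\phi\le e^{b-2}\quad\text{in }Z .$$
Let $\tau'=\Theta^{-1}(b-\sqrt\sigma)$. In $D\cap\{\psi<\tau'\}$, the function $\cE(w,\hat v)-F$ vanishes a.e.\ outside $Z\cap\{\phi<-\sqrt\sigma\}$. In this last set $F=0$ and $|\hat v|+|\Delta\hat v|\le\sigma^{4N+9}e^{-\sqrt\sigma}\le1$. As $g$ is $2\sigma$-Lipschitz on $[-A-1,A+1]$, it follows that $|\cE(w,\hat v)|\le1/\sigma$ there. Finally, by \eqref{size},
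$$\tau'-\tau=\int_{\sqrt\sigma}^{b-\sqrt\sigma}\frac{ds}{\mu(s)}\ge\int_\sigma^b\frac{ds}{\mu(s-\sqrt\sigma)}\ge\frac1{3C_\delta}\int_\sigma^b\frac{ds}{s+m(s)} .$$
So $\hat v$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Divide $[2,\infty)$ into the blocks $[\sigma,\sigma^2]$, $\sigma=2^{2^j}$, $j\ge0$. Discard the blocks with $m(\sigma)>\sigma^3$. In each remaining block keep the interval $[\sigma,b]$, where $b\le\sigma^2$ is the largest number with $m(b)\le\sigma^3$. The part removed from a block contributes at most $1/\sigma$ to the integral \eqref{div}. Hence the integral over the intervals that are kept still diverges, and it diverges when $j$ is restricted to a suitable residue class modulo $3$. We obtain intervals $[\sigma_n,b_n]$, $n\ge1$, such that
$$b_n\le\sigma_n^2,\quad m(b_n)\le\sigma_n^3,\quad\sigma_{n+1}\ge\sigma_n^8,\quad\sum_n\int_{\sigma_n}^{b_n}\frac{ds}{s+m(s)}=\infty .$$
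Omitting finitely many of them, we may assume that $\sigma_1$ is as large as we wish. In particular $\sigma_1\geq\sigma_*$, $\sum1/\sigma_n\le\varepsilon$, and \eqref{data} holds for $w_1=w$, $F_1=F$, $\tau_1=3$ and $\sigma=\sigma_1$.

Suppose that \eqref{data} holds for $w_n,F_n,\tau_n,\sigma_n$. Let $v_n$ be given by Lemma \ref{l:step}, and put
\begin{gather*}
w_{n+1}=w_n+v_n,\qquad\tau_{n+1}=\tau_n+c_*\int_{\sigma_n}^{b_n}\frac{ds}{s+m(s)},\\
F_{n+1}=\big(F_n-\cE(w_n,v_n)\big)1_{\{\psi\ge\tau_{n+1}\}} .
\end{gather*}
Then $2\|w_{n+1}\|_\infty+1\le e^{b_n}\le e^{\sqrt{\sigma_{n+1}}}$ and $g_0'(e^{b_n})\le\sigma_n^6\le\sigma_{n+1}$. Consequently $|F_{n+1}|\le\sigma_n^7e^{b_n}\le e^{\sqrt{\sigma_{n+1}}}$. Thus \eqref{data} holds at the next step. Moreover
$$|\cE(w_n,v_n)-F_n+F_{n+1}|\le1/\sigma_n\quad\text{a.e.\ in }D .$$
Since $\tau_n\to\infty$, we have $F_{p+1}=0$ for some $p$. The function $v=v_1+\dots+v_p$ satisfies $\cE(w,v)=\sum_{n\le p}\cE(w_n,v_n)$. Hence $|\cE(w,v)-F|\le\varepsilon$.
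\end{proof}

\section{Existence and approximation}

We use the following lemma of Fursikov and Imanuvilov \cite{FI}; see \cite[Lemma 2.68]{Co}. \emph{If $O$ is a bounded, connected, smooth open set and $B\Subset O$ is a ball, there is a function in $C^\infty(\bar O)$ which is positive in $O$, vanishes on $\partial O$ and has no critical point in $\bar O\setminus B$.}

\begin{lemma}\label{l:runge}
Assume \eqref{basic}, \eqref{H} and \eqref{div}. Let $f\in\loc(\Om)$, let $K\subset\Om$ be full, and let $u_0$ be a solution near $K$. Let $G$ be a smooth open set with $K\subset G\Subset\Om$, and let $\varepsilon>0$. Then there is a solution $u$ in $G$ such that $|u-u_0|\le\varepsilon$ a.e.\ in a neighborhood of $K$.
\end{lemma}

\begin{proof}
Choose open sets with $K\subset U_2\Subset U_1\Subset G\Subset D\Subset\Om$, such that $U_1$ is smooth and $u_0$ is a solution near $\bar U_1$. The compact set $E=\bar D\setminus U_2$ meets finitely many components $\Om_i$ of $\Om\setminus K$. Since $K$ is full, each $\Om_i$ contains a closed ball disjoint from $\bar D$. Let $O_i\Subset\Om_i$ be a smooth connected open set containing this ball and $E\cap\Om_i$.

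Apply the Fursikov--Imanuvilov lemma in each $O_i$. Multiply the resulting functions by a large constant, and compose them with a smooth nondecreasing function which vanishes near $0$ and is the identity on $[1/2,\infty)$. Extending by zero, we obtain $\psi\in C_c^\infty(\Om\setminus K)$ such that
$$\psi\ge3\ \text{ on }E,\qquad\nabla\psi\ne0\ \text{ on }\bar D\cap\{\psi\ge1\}.$$
The set $U_3=U_2\setminus\operatorname{supp}\psi$ is a neighborhood of $K$.

Let $\eta>0$; the constants $C$ below do not depend on $\eta$. Choose $f^*\in L^\infty(D)$ with $\|f-f^*\|_{L^1(D)}\le\eta$, and a Lipschitz function $g_1^*$ with $|g_1-g_1^*|\le\eta$ on $\R$. Approximating the trace of $u_0$ on $\partial U_1$ by a bounded function and using (D), we find a bounded solution $w_0$ of $-\Delta w_0+g(w_0)=f^*$ in $U_1$ with $\|w_0-u_0\|_{L^1(U_1)}\le C\eta$. Put $w=\zeta w_0$, where $\zeta\in C_c^\infty(U_1)$ equals $1$ on $U_2$. Then $w$ and
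$$F=f^*+\Delta w-g(w)$$
are bounded in $D$, and $F=0$ on $U_2\supset D\cap\{\psi<3\}$.

Apply Proposition \ref{p:approx} to the nonlinearity $g_0+g_1^*$, with $\eta$ in place of $\varepsilon$. We obtain $v$ such that $u^*=w+v$ satisfies
$$|-\Delta u^*+g(u^*)-f^*|\le3\eta\ \text{ in }D,\qquad u^*=w_0\ \text{ in }U_3 .$$
Let $u$ be the solution of \eqref{main} in $G$ with the same trace as $u^*$ on $\partial G$. By (D), $\|u-u^*\|_{L^1(G)}\le C\eta$; this constant does not depend on the size of $u^*$. Hence $\|u-u_0\|_{L^1(U_3)}\le C\eta$. By \eqref{kato}, $|u-u_0|$ is subharmonic in $U_3$. Therefore $|u-u_0|\le C\eta$ a.e.\ in a fixed neighborhood of $K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:exist} and \ref{t:runge}]
We first show that \eqref{div} implies statement (ii) of Theorem \ref{t:runge}. The compact sets
$$K_n=\{x\in\Om:\ |x|\le n+n_0,\ \dist(x,\R^N\setminus\Om)\ge1/(n+n_0)\},\qquad n\ge1,$$
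are full and exhaust $\Om$. Choose $n_0$ so that $K_0:=K$ lies in the interior of $K_1$. By Lemma \ref{l:runge} we can find successively solutions $u_n$ near $K_n$ such that $|u_{n+1}-u_n|\le2^{-n-1}\varepsilon$ a.e.\ near $K_n$, $n\ge0$. Then $u_n$ converges in $\loc(\Om)$ to a function $u$, and $|u-u_0|\le\varepsilon$ a.e.\ near $K$. By \eqref{kato}, for $0\le\zeta\in C_c^\infty(\Om)$ and large $n,p$,
$$\int|g(u_n)-g(u_p)|\zeta\le\int|u_n-u_p||\Delta\zeta| .$$
Hence $g(u_n)\to g(u)$ in $\loc(\Om)$, and $u$ is a solution. This proves (ii).

Local solutions exist by (D), so Theorem \ref{t:exist} holds under \eqref{div}. If \eqref{div} fails, it follows from Lemma \ref{l:alt} and Proposition \ref{p:KO}.

If $g$ does not satisfy \eqref{KO}, then \eqref{div} holds by Lemma \ref{l:alt}. Thus (i) implies (ii) in Theorem \ref{t:runge}. Conversely, suppose that $g$ satisfies \eqref{KO}. Take $f=0$ and let $K$ be a point. By Lemma \ref{l:KO}, the solutions in $\Om$ are uniformly bounded above near $K$. But the equation $y''=g(y)$ provides local solutions $y(x_1)$ with an arbitrary value at $K$. So (ii) fails.
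\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{t:uniq}]
Obviously (i) implies (ii).

\note{(iii) implies (i)} Since $\gamma\le\min(g,\tilde g)$ on $[0,\infty)$, a solution exists by Proposition \ref{p:KO}. The function $k(s)=\int_0^1\gamma(\theta s)\,d\theta$ is continuous and nondecreasing, and $\frac12\gamma(s/2)\le k(s)\le\gamma(s)$. Hence $k$ satisfies \eqref{KO}. If $u_1,u_2$ are solutions, Lemma \ref{l:KO} applies to $\pm(u_1-u_2)$. It gives $|u_1-u_2|\le a$ whenever $k(a)>0$. If $\gamma>0$ on $(0,\infty)$, this means that $u_1=u_2$. If $N=2$, the bounded subharmonic function $|u_1-u_2|$ is constant. Then \eqref{kato} gives $g(u_1)=g(u_2)$, so $u_1=u_2$ because $g$ is strictly increasing.

\note{(ii) implies (iii)} If $g$ is not strictly increasing, two constants solve the same equation. In the remaining cases where (iii) fails we construct $u,w\in C^2(\R^N)$ such that
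\begin{equation}\label{pair}
w>0,\qquad\Delta w=g(u+w)-g(u).
\end{equation}
Then $u$ and $u+w$ are distinct solutions for $f=-\Delta u+g(u)$.

Given real numbers $t_n$, $n\ge0$, let $\theta\in C^\infty([0,\infty))$ be equal to $t_n$ on $[n,n+1-\epsilon_n]$ and monotone on $[n+1-\epsilon_n,n+1]$. The numbers $\epsilon_n\in(0,1/2)$ are at our disposal.

Suppose that $\gamma$ does not satisfy \eqref{KO}. Choose $t_n$ with
$$g(t_n+n+1)-g(t_n)\le\gamma(n+1)+2^{-n},$$
and put $k(s)=g(\theta(s)+s)-g(\theta(s))\ge0$. If the $\epsilon_n$ are small enough, then $\int_n^{n+1}k\le\gamma(n+1)+2^{1-n}$. Therefore
$$\int_0^sk\le4+\int_0^{s+2}\gamma .$$
Let $y$ solve $y''=k(y)$, $y(0)=1$, $y'(0)=0$. Then $y\ge1$ and $(y')^2\le2\int_0^yk$. Since $\gamma$ fails \eqref{KO}, $y$ extends to all of $\R$. The functions $w=y(x_1)$ and $u=\theta(w)$ satisfy \eqref{pair}.

Finally suppose that $N\ge3$ and $\gamma(a)=0$ for some $a>0$. Choose $t_n$, and then $\epsilon_n$, so that $p(r)=g(\theta(r)+a)-g(\theta(r))$ satisfies $\int_0^\infty rp(r)\,dr<a/2$. Let $u(x)=\theta(|x|)$ and let $w$ be a radial solution of the equation in \eqref{pair} with $w(0)=a/2$. As long as $w\le a$ we have $0\le\Delta w\le p$, so that
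$$\frac a2\le w\le\frac a2+\frac1{N-2}\int_0^\infty rp(r)\,dr<a .$$
Hence $w$ extends to $\R^N$ and \eqref{pair} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dich}]
Here $\gamma(s)=2g(s/2)$. If $g$ satisfies \eqref{KO}, Theorem \ref{t:uniq} applies. Otherwise, consider the solutions in the unit ball with boundary values $1,\dots,n$. They are pairwise distinct on a smaller concentric closed ball. Approximating them there by means of Theorem \ref{t:runge}, we get $n$ distinct solutions in $\R^N$, and $n$ is arbitrary.
\end{proof}

\section{Nonexistence}

\begin{proof}[Proof of Theorem \ref{t:non}]
For $j\geq1$, let $y_j$ solve $y''=g(y)$, $y(0)=j$, $y'(0)=0$. Since $g$ fails \eqref{KO}, $y_j$ extends to $\R$, and $y_j\ge j$. Put $z_j=\zeta_jy_j(x_1)$, where $\zeta_j\in C_c^\infty(B_{j+1}(0))$ equals $1$ on $B_j(0)$. The continuous function $-\Delta z_j+g(z_j)$ vanishes outside $\{j\le|x|\le j+1\}$. Hence there is a nonnegative $f\in C^\infty(\R^N)$ such that
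$$-\Delta z_j+g(z_j)\le f\quad\text{for every }j .$$
Suppose that $u$ is a solution and $u\ge-M$, where $M\ge0$. The function $(z_j-M-u)_+$ has compact support and, by (K), it is subharmonic. So it vanishes. Thus $u\ge j-M$ in $B_j(0)$ for every $j$, which is impossible.

If $\tilde g$ satisfies \eqref{KO} and $u$ is any solution, then $\Delta(-u)=\tilde g(-u)+f\ge\tilde g(-u)$. By Lemma \ref{l:KO}, $u$ is bounded below. Therefore no solution exists.
\end{proof}

\end{document}
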